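\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Cantor}{2^\omega}
\newcommand{\leii}{\leq_{\mathrm{ii}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\E}{E}
\let\bar\overline

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A maximal infinite-information degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $A$ is infinite-information reducible to a set $B$ if one algorithm turns any infinite collection of bits of $B$ into an infinite collection of bits of $A$. Dzhafarov and Igusa introduced this reducibility and found two degrees with no common upper bound, leaving open whether a single degree can be maximal. We show that there are continuum many maximal degrees and that one of them contains a $\Delta^0_2$ set. The reason is a rigidity theorem: if $A$ is suitably generic, then every set above $A$ is obtained by computably selecting, repeating and flipping bits of $A$. We also construct finite upper cones of size $2^k-1$ for every $k \geq 1$, and show that the pigeonhole principle for two colors has an instance which is maximal under Medvedev reducibility. The proofs combine $\Pi^0_1$ classes with a lifting theorem for Borel homomorphisms of $\mathcal{P}(\N)/\mathrm{Fin}$.
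\end{abstract}

\maketitle

\section{Introduction}

Imagine that you have to name infinitely many bits of a set $A \subseteq \N$ without making a mistake. You may prepare a second set $B$ in advance, and an adversary will then show you infinitely many bits of $B$, at positions of their choosing. What can you use as $B$?

You can use $A$ itself, or just the bits of $A$ in even positions. More generally, you can let
\[
  B(n) = A(h(n)) + \eps(n) \pmod 2,
\]
where $h \colon \N \to \N$ is computable and finite-to-one and $\eps \colon \N \to \{0,1\}$ is computable. We call such a set $B$ a \emph{reindexing} of $A$. Sometimes there are less obvious options. For some sets $A$ you can even change $A$ arbitrarily on a sparse infinite set and still never be led into a mistake (see Proposition~\ref{prop:order}).

Either method can produce a set whose bits are strictly harder to find than those of $A$, so one might expect that a strictly harder set is always available. On the other hand, a bit of $B$ is only one bit. If it is fully occupied with describing $A$, there may be no room in it for anything else.

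Dzhafarov and Igusa~\cite{DI} introduced a reducibility which makes this question precise. We say that $A$ is \emph{infinite-information reducible} to $B$, written $A \leii B$, if there is a single algorithm which, from any enumeration of infinitely many bits of $B$, enumerates infinitely many bits of $A$. Their motivation came from Ramsey theory, since finding infinitely many bits of $A$ is essentially the problem of finding an infinite subset of $A$ or of its complement. The resulting \emph{ii-degrees} are quite unlike the Turing degrees. For example, $A \oplus B$ is the greatest \emph{lower} bound of $A$ and $B$, and upper bounds need not exist.

\begin{theorem}[Dzhafarov and Igusa, {\cite[Theorem 5.1]{DI}}]
\label{thm:pair}
There are sets $A_0$ and $A_1$ such that no set $B$ satisfies both $A_0 \leii B$ and $A_1 \leii B$.
\end{theorem}

They call this a \emph{maximal pair}, by analogy with minimal pairs of Turing degrees. Their theorem leaves open whether minimal degrees have an analogue as well, and as far as we know it has remained the strongest result in that direction. Our main theorem settles the problem.

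\begin{theorem}
\label{thm:main}
There is a $\Delta^0_2$ set $A$ of maximal ii-degree. That is, for every set $B$, if $A \leii B$ then $B \leii A$. Moreover, there are continuum many maximal ii-degrees.
\end{theorem}

Note that there is no restriction on the complexity of $B$. Also, any two distinct maximal degrees form a maximal pair, so Theorem~\ref{thm:main} implies Theorem~\ref{thm:pair}.

The difficulty is that there are continuum many sets $B$ to consider, each of which may depend on $A$ in an arbitrary way, so we cannot deal with them one at a time. Instead we determine exactly which sets lie above $A$. In Section~\ref{sec:main} we define a weakening of $1$-genericity, which we call \emph{block genericity}, and prove the following.

\begin{theorem}
\label{thm:rigid}
If $A$ is block generic, then $A \leii B$ if and only if $B$ is a reindexing of $A$.
\end{theorem}

We then build a block generic set which is so repetitive that none of its reindexings is harder than the set itself. The closest earlier result to Theorem~\ref{thm:rigid} is \cite[Lemma 5.4]{DI}. It says that if $A \leii B$, then either some iterated jump of $\varnothing$ computes infinitely many bits of $A$, or $A$ together with such a jump computes infinitely many bits of $B$.

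Our proof borrows two tools. The first is a way of forcing an algorithm to stay silent. One takes a set on which the algorithm is correct and intersects it with members of a $\Pi^0_1$ class of sets on which it could only give incompatible answers. This device goes back to Seetapun~\cite{SS} and Liu~\cite{Liu}, and the version closest to ours is that of Harrison-Trainor, Liu and Lutz~\cite[Sections 3 and 5]{HLL}. We use it to turn a reduction into a Borel homomorphism of the Boolean algebra $\mathcal{P}(\N)/\mathrm{Fin}$. The second tool is the theorem, due to Veli\v{c}kovi\'c~\cite{Velickovic} for automorphisms and found in general in Farah~\cite{Farah}, that such homomorphisms are induced by functions on $\N$.

In Section~\ref{sec:limits} we rule out several improvements of the main theorem. In particular, $\Delta^0_2$ is the lowest possible level of the arithmetical hierarchy, and some degrees have no maximal degree above them. The last two sections give further applications of Theorem~\ref{thm:rigid}.

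\subsection*{Finite upper cones}

The \emph{upper cone} of a degree is the set of degrees greater than or equal to it. A degree is maximal when its upper cone has one element, and our method produces other finite cones too.

\begin{theorem}
\label{thm:cones}
For every $k \geq 1$ there is a $\Delta^0_2$ set whose upper cone in the ii-degrees is isomorphic to the family of nonempty subsets of $\{0, \ldots, k-1\}$, ordered by reverse inclusion.
\end{theorem}

\subsection*{The pigeonhole principle}

A set $A$ can be viewed as an instance of the infinite pigeonhole principle for two colors. Its solutions form the class $\Hom(A)$ of infinite sets contained in $A$ or in the complement of $A$. It is common in reverse mathematics to ask whether a principle has a hardest computable instance. For Ramsey-type principles the answer is often no; see Mileti~\cite{Mileti} and Patey~\cite{Patey}. We show that the pigeonhole principle does have an instance with nothing strictly above it, when instances are compared uniformly. Recall that $\mathcal{X}$ is \emph{Medvedev reducible} to $\mathcal{Y}$, written $\mathcal{X} \leq_s \mathcal{Y}$, if one Turing functional maps every element of $\mathcal{Y}$ to an element of $\mathcal{X}$.

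\begin{theorem}
\label{thm:medvedev}
There is a $\Delta^0_2$ set $A$ such that for every set $B$, if $\Hom(A) \leq_s \Hom(B)$ then $\Hom(B) \leq_s \Hom(A)$.
\end{theorem}

\section{Preliminaries}

\subsection{Notation}

We identify subsets of $\N$ with their characteristic functions. For $X, Y \in \Cantor$, we write
\begin{align*}
  \bar{X} &\quad \text{for the complement of $X$,}\\
  X + Y &\quad \text{for the pointwise sum of $X$ and $Y$ modulo $2$,}\\
  X =^* Y &\quad \text{if $X(n) = Y(n)$ for all but finitely many $n$,}\\
  \Gr(X) &\quad \text{for the graph $\{(n, X(n)) \mid n \in \N\}$.}
\end{align*}
Bits are always added modulo $2$, so the reindexings of $A$ are the sets $A \circ h + \eps$. A finite modification of a reindexing is again a reindexing, since we can adjust $\eps$. Note that $\Gr(X) \cap \Gr(Y)$ is finite if and only if $Y =^* \bar{X}$.

A set is \emph{bi-immune} if neither it nor its complement has an infinite c.e.\ subset. We write $W_0, W_1, \ldots$ for the c.e.\ sets. Probabilities and expectations refer to the fair coin measure on $\Cantor$.

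We will use two standard facts about $\Pi^0_1$ classes (see~\cite{DH} for background). First, the projection of a $\Pi^0_1$ subset of $\Cantor \times \Cantor$ to one coordinate is $\Pi^0_1$. Second, a nonempty countable $\Pi^0_1(Z)$ class has a $Z$-computable element, namely any of its isolated points.

\subsection{Infinite-information reducibility}

Here is the official definition from~\cite{DI}. A \emph{partial oracle} for $B$ is a set of triples $(n, i, l)$, each satisfying $B(n) = i$. The third coordinate represents a delay, and the \emph{domain} of the oracle is the set of first coordinates. We have $A \leii B$ if there is a Turing functional which, given any partial oracle for $B$ with infinite domain, computes a partial function with infinite domain that agrees with $A$ wherever it is defined.

It is easier to work without the delays. An \emph{enumeration operator} is a c.e.\ set $\Gamma$ of pairs $(F, x)$, where $F \subseteq \N \times \{0,1\}$ is finite and $x \in \N \times \{0,1\}$. For $p \subseteq \N \times \{0,1\}$, we let $\Gamma(p)$ be the set of $x$ such that $(F, x) \in \Gamma$ for some $F \subseteq p$. Thus $p \subseteq q$ implies $\Gamma(p) \subseteq \Gamma(q)$. Igusa~\cite{Igusa} proved the analogue of the next lemma for generic reducibility.

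\begin{lemma}
\label{lem:operator}
$A \leii B$ if and only if there is an enumeration operator $\Gamma$ such that
\begin{enumerate}
\item $\Gamma(\Gr(B)) \subseteq \Gr(A)$
\item and $\Gamma(p)$ is infinite for every infinite $p \subseteq \Gr(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Such an operator gives a reduction, because a partial oracle lets us enumerate a set $p \subseteq \Gr(B)$ and hence $\Gamma(p)$.

Conversely, suppose the functional $\Phi$ witnesses $A \leii B$. Put $(m, j)$ into $\Gamma(p)$ if $\Phi^T(m) = j$ for some finite set of triples $T$ such that $(n,i) \in p$ for all $(n,i,l) \in T$. If $p \subseteq \Gr(B)$, then by adding triples beyond the use of the computation we can extend $T$ to a partial oracle for $B$ with infinite domain. So $j = A(m)$, which proves (1). If $p \subseteq \Gr(B)$ is infinite, then $\Phi$ converges on infinitely many inputs with oracle $\{(n,i,0) \mid (n,i) \in p\}$. Each of these computations uses only a finite part of the oracle, which proves (2).
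\end{proof}

We will say that an operator satisfying (1) and (2) \emph{witnesses} $A \leii B$.

\subsection{The lifting theorem}

We need the following form of the theorem on Borel homomorphisms mentioned in the introduction. It is known~\cite{Velickovic, Farah}, and Kanovei and Reeken~\cite{KR} developed a measure-theoretic approach to results of this kind. For completeness we include a short proof. It uses the linearity test and self-correction procedure of Blum, Luby and Rubinfeld~\cite{BLR}, the Fourier analysis of that test from~\cite{BCHKS}, and a test for single coordinates as in~\cite{PRS}.

\begin{theorem}[Lifting theorem]
\label{thm:lifting}
Let $F \colon \Cantor \to \Cantor$ be a Borel function such that
\begin{enumerate}
\item $F(\bar{Z}) =^* \bar{F(Z)}$ for all $Z$
\item and if $Z_1 \cap Z_2 \cap Z_3$ is finite then so is $F(Z_1) \cap F(Z_2) \cap F(Z_3)$.
\end{enumerate}
Then there is a finite-to-one $g \colon \N \to \N$ such that $F(Z) =^* Z \circ g$ for every $Z$.
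\end{theorem}

\begin{proof}
By (2), $F$ maps finite sets to finite sets, and so by (1), $F(\N)$ is cofinite.

Write $Z^1 = Z$ and $Z^0 = \bar{Z}$. Let $\varphi$ be a binary Boolean operation and let $V = \varphi(Z, W)$, computed pointwise. For all bits $i, j$, the set $Z^i \cap W^j \cap V^{1 - \varphi(i,j)}$ is empty. By (1) and (2), the set $F(Z)^i \cap F(W)^j \cap F(V)^{1 - \varphi(i,j)}$ is therefore finite. Hence $F(V) =^* \varphi(F(Z), F(W))$. In particular, for all $Z$ and $W$,
\[
  F(Z + W) =^* F(Z) + F(W) \quad\text{and}\quad F(Z \cap W) =^* F(Z) \cap F(W).
\]

\step{The bits of $F$ are close to parities.}
Let $u_n(Z) = (-1)^{F(Z)(n)}$. For finite $S \subseteq \N$, let $\chi_S(Z) = (-1)^{|Z \cap S|}$ and $\hat{u}_n(S) = \E[u_n \chi_S]$. The functions $\chi_S$ are the characters of the group $(\Cantor, +)$. So $\sum_S \hat{u}_n(S)^2 = 1$, and for independent random $Z$ and $W$,
\[
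  \E[u_n(Z)\, u_n(W)\, u_n(Z + W)] = \sum_S \hat{u}_n(S)^3 \leq \sup_S \hat{u}_n(S).
\]
For each fixed $Z$ and $W$, the product on the left equals $1$ for all large $n$. By dominated convergence, its expectation tends to $1$. Thus there are finite sets $S_n$ with $\hat{u}_n(S_n) \to 1$. In other words, the probability that $u_n(Z) = \chi_{S_n}(Z)$ tends to $1$.

\step{The bits of $F$ are eventually parities.}
Fix any $Z$ and choose $W$ at random. Since $Z + W$ is also uniformly distributed, each of the events
\[
  u_n(Z) = u_n(W)\,u_n(Z + W), \quad u_n(W) = \chi_{S_n}(W), \quad u_n(Z + W) = \chi_{S_n}(Z + W)
\]
has probability tending to $1$. For each large $n$, some $W$ satisfies all three, and so $u_n(Z) = \chi_{S_n}(Z)$. Thus for every $Z$ and all but finitely many $n$, we have $n \in F(Z)$ if and only if $|Z \cap S_n|$ is odd.

\step{The parities involve only one coordinate.}
Taking $Z = \N$ shows that $S_n$ is nonempty for all large $n$. For such $n$, and independent random $Z$ and $W$,
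\begin{align*}
  \Pr\bigl[\,|Z \cap W \cap S_n| \text{ is odd}\,\bigr] &= \tfrac{1}{2}\bigl(1 - 2^{-|S_n|}\bigr),\\
  \Pr\bigl[\,|Z \cap S_n| \text{ and } |W \cap S_n| \text{ are both odd}\,\bigr] &= \tfrac{1}{4}.
\end{align*}
Since $F(Z \cap W) =^* F(Z) \cap F(W)$, dominated convergence shows that the difference of these probabilities tends to $0$. The first is at least $3/8$ when $|S_n| \geq 2$. So for all large $n$ the set $S_n$ has exactly one element, which we call $g(n)$. Define $g$ arbitrarily at the remaining $n$.

Now $F(Z) =^* Z \circ g$ for all $Z$. Finally, $g$ is finite-to-one because $g^{-1}(k) =^* F(\{k\})$ is finite for each $k$.
\end{proof}

To make $g$ computable we will use a majority vote, as in the proof of Sacks's theorem that nontrivial Turing cones have measure zero (see~\cite{DH}).

\begin{lemma}
\label{lem:vote}
If $g \colon \N \to \N$ is finite-to-one and $Z \circ g \leq_T Z$ for every $Z$, then $g$ is computable.
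\end{lemma}

\begin{proof}
For some functional $\Psi$, the Borel set $\{Z \mid \Psi^Z = Z \circ g\}$ has positive measure. By the Lebesgue density theorem, there is a string $\tau$ such that a random $Z$ extending $\tau$ lies in this set with probability greater than $3/4$. Let $\nu(n, m)$ be the probability that $\Psi^Z(n)$ converges and equals $Z(m)$, for a random $Z$ extending $\tau$. The relation $\nu(n, m) > 3/4$ is c.e.

Suppose $g(n) \geq |\tau|$, which holds for all but finitely many $n$. Then $\nu(n, g(n)) > 3/4$. If $m \neq g(n)$, then $Z(m) = Z(g(n))$ with probability $1/2$, so $\nu(n, m) < 1/2 + 1/4$. Hence we can compute $g(n)$ by searching for an $m$ with $\nu(n, m) > 3/4$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:main}

A set of maximal degree must be equivalent to all of its reindexings. We first show by example that arranging this is not enough. We then isolate the extra property that is needed and construct a set which has both.

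\subsection{A first attempt, and why it fails}

By a classical result of Tennenbaum and Denisov, there is a computable linear order $<_L$ on $\N$ of type $\omega + \omega^*$ with no infinite computable ascending or descending sequence (see~\cite{HS}). Let $A$ be the set of elements with finitely many $<_L$-predecessors. Then $A$ is $\Delta^0_2$ and bi-immune. It looks like a good candidate for maximality, because a few of its bits reveal a great many others.

\begin{proposition}
\label{prop:order}
Every reindexing of this set $A$ is ii-reducible to $A$, but $A$ does not have maximal ii-degree.
\end{proposition}

\begin{proof}
From infinitely many elements of $A$ we can enumerate all of $A$, by closing downward under $<_L$. Similarly, from infinitely many elements of $\bar{A}$ we can enumerate all of $\bar{A}$. If $h$ is computable and finite-to-one, then by bi-immunity its range has infinite intersection with both $A$ and $\bar{A}$. So in either case we obtain infinitely many bits of $A \circ h + \eps$.

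For the second claim, fix a computable approximation $(A_s)$ to $A$ and list the enumeration operators as $\Gamma_0, \Gamma_1, \ldots$. Choose $x_0 < x_1 < \cdots$ and bits $j_0, j_1, \ldots$ such that
\begin{enumerate}
\item $A_s(m) = A(m)$ whenever $m \leq x_k$ and $s \geq x_{k+1}$
\item and if $\Gamma_k(\Gr(A))$ is infinite then it contains $(x_k, j_k)$.
\end{enumerate}
Let $B(x_k) = 1 - j_k$ for each $k$, and let $B$ agree with $A$ elsewhere. By (2), no operator witnesses $B \leii A$.

To see that $A \leii B$, use the following operator. Given $(n, 1)$ and $(n', 1)$ with $n < n'$, it outputs $(m, 1)$ for every $m \leq n$ such that
\[
  m \leq_L n, \qquad m \leq_L n' \qquad\text{and}\qquad A_{n'}(m) = 1.
\]
Given $(n, 0)$ and $(n', 0)$ it does the same, with $\leq_L$ reversed and $0$ in place of $1$.

Suppose $n, n' \in B$ and $(m, 1)$ is output. If one of $n, n'$ is not among the $x_k$, then it belongs to $A$, and hence so does $m$. If both are among the $x_k$, then $m \in A$ by (1). Thus the output is correct. Moreover, each $m \in A$ meets the conditions above for all sufficiently large $n < n'$, so infinitely many elements of $B$ yield all of $A$. The case of $\bar{B}$ is symmetric.
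\end{proof}

\subsection{Block generic sets}

In this example, the reduction exploited the order $<_L$ to protect itself against errors. We would like a set whose bits are highly redundant, but which has no structure apart from plain repetition.

\begin{definition}
Let $\sigma$ be a binary string and let $I_0, I_1, \ldots$ be a computable sequence of nonempty finite sets, given as explicit lists, which partition $[\,|\sigma|, \infty)$. The \emph{cube} with \emph{stem} $\sigma$ and \emph{blocks} $I_0, I_1, \ldots$ is the class of all $X \in \Cantor$ which extend $\sigma$ and are constant on each $I_k$.
\end{definition}

\begin{definition}
Let $A \subseteq \N$.
\begin{enumerate}
\item $A$ is \emph{block generic} if for every $\Pi^0_1$ class $\PP$ with $A \in \PP$, there is a cube $Q$ such that $A \in Q \subseteq \PP$.
\item $A$ \emph{has long blocks} if for every infinite c.e.\ set $W$, there is a cube containing $A$ each of whose blocks meets $W$.
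\end{enumerate}
\end{definition}

If we allowed only cubes whose blocks are singletons, then (1) would be the definition of $1$-genericity. The purpose of (2) is the following lemma.

\begin{lemma}
\label{lem:long}
If $A$ has long blocks and $B$ is a reindexing of $A$, then $B \leii A$.
\end{lemma}

\begin{proof}
Let $B = A \circ h + \eps$. The range of $h$ is infinite and c.e., so $A$ lies in a cube whose blocks $I_0, I_1, \ldots$ all meet it. For each $k$, compute some $n_k$ with $h(n_k) \in I_k$. The numbers $n_k$ are distinct, and
\[
  B(n_k) = A(m) + \eps(n_k) \quad\text{for every } m \in I_k.
\]
Every infinite set of positions meets infinitely many blocks. So this formula turns infinitely many bits of $A$ into infinitely many bits of $B$.
\end{proof}

\subsection{The proof}

We begin with Theorem~\ref{thm:rigid}, which is the heart of the matter. After that it will only remain to construct block generic sets with long blocks.

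\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
If $B = A \circ h + \eps$ is a reindexing, then the operator which outputs $(h(n), i + \eps(n))$ on seeing $(n, i)$ witnesses $A \leii B$. For the converse, let $A$ be block generic and let $\Gamma$ witness $A \leii B$.

\step{The idea.}
By genericity, $\Gamma$ cannot be tailored to $A$. For every $X$ in some cube there must be a set $C$ from which $\Gamma$ derives only true statements about $X$. We have no reason to think that $\Gamma$ derives anything at all from $C$. But we do know that $\Gamma$ has infinite output on each infinite part of $\Gr(B)$, and this constrains the way in which the sets $C$ can overlap with $B$. The constraints force $X \mapsto C$ to be essentially a Boolean homomorphism, to which the lifting theorem applies.

\step{Making the reduction symmetric.}
The class
\[
  \{X \mid \text{there is a set $C$ with } \Gamma(\Gr(C)) \subseteq \Gr(X)\}
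\]
is the projection of a $\Pi^0_1$ class, so it is $\Pi^0_1$. It contains $A$, and hence includes a cube containing $A$. Let $t$ be the length of the stem of this cube, and let $A^*$ be the result of flipping all bits of $A$ from position $t$ on. Then $A^*$ is in the cube, so there is a set $C^*$ with $\Gamma(\Gr(C^*)) \subseteq \Gr(A^*)$. It follows that
\[
  \Gamma\bigl(\Gr(B) \cap \Gr(C^*)\bigr) \subseteq \Gr(A) \cap \Gr(A^*).
\]
The right side is finite. Since $\Gamma$ witnesses $A \leii B$, the set $\Gr(B) \cap \Gr(C^*)$ must be finite too. Fix $N \geq t$ such that $C^*$ agrees with $\bar{B}$ from position $N$ on.

Let $\Delta$ be the operator which acts like $\Gamma$, except that it discards all inputs and outputs whose first coordinate is less than $N$. Then $\Delta$ still witnesses $A \leii B$, and in addition $\Delta(\Gr(\bar{B})) \subseteq \Gr(\bar{A})$. Thus $(A, B)$ belongs to the $\Pi^0_1$ class
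\[
  \K = \bigl\{(X, C) \mid \Delta(\Gr(C)) \subseteq \Gr(X) \text{ and } \Delta(\Gr(\bar{C})) \subseteq \Gr(\bar{X})\bigr\}.
\]
Note that if $(X, C) \in \K$ then $(\bar{X}, \bar{C}) \in \K$.

\step{Finite intersections are preserved.}
We claim that for $r \geq 1$ and any pairs $(X_1, C_1), \ldots, (X_r, C_r) \in \K$,
\begin{equation}
\label{eq:agree}
  \text{if } \bigcap_{i=1}^{r} \Gr(X_i) \text{ is finite, then } \bigcap_{i=1}^{r} \Gr(C_i) \text{ is finite.} \tag{$*$}
\end{equation}
Assume that the first intersection is finite. Then so is $\bigcap_i \Gr(\bar{X_i})$. Let
\[
  p = \Gr(B) \cap \bigcap_{i} \Gr(C_i) \qquad\text{and}\qquad q = \Gr(B) \cap \bigcap_{i} \Gr(\bar{C_i}).
\]
By the definition of $\K$, we have $\Delta(p) \subseteq \bigcap_i \Gr(X_i)$ and $\Delta(q) \subseteq \bigcap_i \Gr(\bar{X_i})$. So $\Delta(p)$ and $\Delta(q)$ are finite. Since $p$ and $q$ are subsets of $\Gr(B)$, they are finite as well. Now suppose all the $C_i$ take the same value at $n$. If that value is $B(n)$ then $(n, B(n)) \in p$, and otherwise $(n, B(n)) \in q$. So there are only finitely many such $n$, which proves~\eqref{eq:agree}.

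\step{Choosing a set $C$ for each $X$.}
The projection of $\K$ to its first coordinate is a $\Pi^0_1$ class containing $A$. By a second use of block genericity, it includes a cube $Q$ containing $A$. Let $I_0, I_1, \ldots$ be the blocks of $Q$. For $Z \in \Cantor$, let $X_Z$ be the element of $Q$ which has value $Z(k)$ on $I_k$ for each $k$, and let
\[
  \K_Z = \{C \mid (X_Z, C) \in \K\}.
\]
This is a nonempty $\Pi^0_1(Z)$ class. Let $f(Z)$ be its lexicographically least element. For each string $\rho$, compactness shows that the set of $Z$ such that $\K_Z$ contains an extension of $\rho$ is closed. Hence $f$ is Borel.

If $C, C' \in \K_Z$, then applying~\eqref{eq:agree} to $(X_Z, C)$ and $(\bar{X_Z}, \bar{C'})$ gives $C =^* C'$. So $\K_Z$ is countable and therefore has a $Z$-computable element. That element differs only finitely from $f(Z)$, so
\[
  f(Z) \leq_T Z \quad\text{for every } Z.
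\]

\step{Applying the lifting theorem.}
Let $\eps = f(\varnothing)$, which is computable, and define $F(Z) = f(Z) + \eps$. We check the two hypotheses of Theorem~\ref{thm:lifting}.

First, $X_Z$ and $X_{\bar{Z}}$ agree only on the stem of $Q$. By~\eqref{eq:agree}, we get $f(\bar{Z}) =^* \bar{f(Z)}$, and hence $F(\bar{Z}) =^* \bar{F(Z)}$.

Second, suppose $Z_1 \cap Z_2 \cap Z_3$ is finite, and consider the four pairs
\[
  (X_{Z_1}, f(Z_1)), \quad (X_{Z_2}, f(Z_2)), \quad (X_{Z_3}, f(Z_3)), \quad (\bar{X_\varnothing}, \bar{\eps}),
\]
all of which are in $\K$. The set $\bar{X_\varnothing}$ has value $1$ on every block. So the four first coordinates agree on $I_k$ only when $k \in Z_1 \cap Z_2 \cap Z_3$, and their graphs have finite intersection. By~\eqref{eq:agree}, there are only finitely many $n$ at which $f(Z_1)$, $f(Z_2)$ and $f(Z_3)$ all agree with $\bar{\eps}$. These $n$ are exactly the elements of $F(Z_1) \cap F(Z_2) \cap F(Z_3)$.

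The lifting theorem now gives a finite-to-one $g$ with $F(Z) =^* Z \circ g$ for all $Z$. Since $F(Z) \leq_T Z$ for all $Z$, Lemma~\ref{lem:vote} shows that $g$ is computable.

\step{Returning to $A$ and $B$.}
Let $Y$ be such that $A = X_Y$. Then $B \in \K_Y$, and so
\[
  B =^* f(Y) =^* Y \circ g + \eps.
\]
Define $h(n) = \min(I_{g(n)})$. This function is computable and finite-to-one, and $Y \circ g = A \circ h$. Thus $B$ is a reindexing of $A$.
\end{proof}

We turn to the construction.

\begin{lemma}
\label{lem:construction}
There is an injective map $Z \mapsto A_Z$ on $\Cantor$ such that each $A_Z$ is block generic, has long blocks and is computable from $Z \oplus 0'$.
\end{lemma}

\begin{proof}
Let $U_0, U_1, \ldots$ list the c.e.\ sets of strings, and let $\PP_e$ be the class of sets with no initial segment in $U_e$. Every $\Pi^0_1$ class is some $\PP_e$. We will build $A = A_Z$ inside a decreasing sequence of cubes whose blocks are intervals. At the $e^{\text{th}}$ step we leave $\PP_e$ if we can, and then merge blocks so that each one meets $W_e$. The merging fails if $W_e$ is finite. The oracle $0'$ cannot foresee this, but it can detect it when it happens.

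\step{Cut sets.}
A \emph{cut set} is a c.e.\ set $D$, given by an index which enumerates it in increasing order. It may be finite. Suppose $|\sigma| \in D$. A string $\tau$ extending $\sigma$ is a \emph{$D$-extension} of $\sigma$ if $|\tau| \in D$ and $\tau$ is constant on $[d, d')$ whenever $d < d'$ are consecutive elements of $D \cap [\,|\sigma|, |\tau|\,]$. This relation is c.e., uniformly in the index of $D$. If $|\sigma| \in D' \subseteq D$, then every $D'$-extension of $\sigma$ is also a $D$-extension.

If $D$ is infinite, we write $Q(\sigma, D)$ for the cube with stem $\sigma$ whose blocks are the intervals $[d, d')$ between consecutive elements of $D \cap [\,|\sigma|, \infty)$.

\step{The construction.}
At each stage we have a string $\sigma$, a list of cut sets $D_0 \supseteq \cdots \supseteq D_r$ with $|\sigma| \in D_r$, and finitely many \emph{marked} numbers. Initially $\sigma$ is empty, $r = 0$, $D_0 = \N$ and nothing is marked. We begin each stage by asking $0'$ whether $D_r$ has an element greater than $|\sigma|$.

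\smallskip
\emph{Case 1: it does.} In this case we say that $r$ \emph{acts}. Extend $\sigma$ to a string $\sigma'$ whose length is the next element of $D_r$, by repeating the first bit of $Z$ not yet used. Ask $0'$ whether some $D_r$-extension of $\sigma'$ has an initial segment in $U_r$. If so, replace $\sigma$ by the first such extension found. If not, replace $\sigma$ by $\sigma'$.

Next, using the new value of $\sigma$, append a cut set $D_{r+1} \subseteq D_r$ to the list. If $r$ is marked, let $D_{r+1} = D_r \cap [\,|\sigma|, \infty)$. Otherwise, enumerate $D_{r+1}$ as follows. Its first element is $|\sigma|$. After enumerating an element $d$, wait for some $w \geq d$ to appear in $W_r$, then wait for the least element of $D_r$ greater than $w$ and enumerate it.

\smallskip
\emph{Case 2: it does not.} Then $D_r$ is finite. So there is some $e < r$ such that $D_e$ is infinite and $D_{e+1}$ is finite. This means that $W_e$ is finite and that $e$ was unmarked when $D_{e+1}$ was defined. It is still unmarked, because marking $e$ always removes $D_{e+1}$ from the list. We can therefore use $0'$ to search for an unmarked $e < r$ and a number $b$ with $W_e \subseteq [0, b)$. Mark the first such $e$ found and shorten the list to $D_0, \ldots, D_e$.

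\step{The construction settles down.}
Each number is marked at most once. Fix $e$ and go to a stage after which no number $\leq e$ becomes marked. From then on, Case 2 cannot occur while $r \leq e$, and it cannot lower $r$ to a value $\leq e$. So $r$ tends to infinity. Since $r$ increases by only one at a time, each $e$ acts a last time, and after that $D_0, \ldots, D_{e+1}$ never change.

In particular, Case 1 occurs infinitely often, so the strings $\sigma$ converge to a set $A \leq_T Z \oplus 0'$. Every bit of $Z$ is eventually used. If $Z \neq Z'$, then the two constructions coincide until they use the first bit at which $Z$ and $Z'$ differ, and at that stage they write different values in the same position. So $Z \mapsto A_Z$ is injective.

\step{The set $A$ has both properties.}
Consider the last stage at which $e$ acts, and let $\sigma'$, $D_e$ and $D_{e+1}$ be as in that stage. The lengths of all later strings $\sigma$ belong to $D_{e+1}$, so $D_e$ and $D_{e+1}$ are infinite. All later extensions are $D_{e+1}$-extensions. Hence $A \in Q(\sigma', D_e)$, and $A$ also lies in a cube whose blocks are the intervals between consecutive elements of $D_{e+1}$.

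If $W_e$ is infinite, then $e$ is never marked, so each of the latter blocks meets $W_e$. Thus $A$ has long blocks.

If $A \in \PP_e$, then the search at this stage must have failed, so no $D_e$-extension of $\sigma'$ has an initial segment in $U_e$. Every element of $Q(\sigma', D_e)$ has arbitrarily long initial segments which are $D_e$-extensions of $\sigma'$. So $Q(\sigma', D_e) \subseteq \PP_e$. Thus $A$ is block generic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A_Z$ be as in Lemma~\ref{lem:construction} and suppose $A_Z \leii B$. By Theorem~\ref{thm:rigid}, $B$ is a reindexing of $A_Z$, and so $B \leii A_Z$ by Lemma~\ref{lem:long}. Hence every $A_Z$ has maximal degree, and $A_\varnothing$ is $\Delta^0_2$.

The degree of $A_Z$ consists of reindexings of $A_Z$, so it is countable. Since there are continuum many sets $A_Z$, they fall into continuum many degrees.
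\end{proof}

\subsection{An open question}

Dzhafarov and Igusa~\cite[Section 2]{DI} also mention a non-uniform version of $\leii$, in which the functional may depend on the partial oracle. Our proof of~\eqref{eq:agree} needs one operator which works on every infinite subset of $\Gr(B)$, so it does not apply to that version.

\begin{question}
Is there a maximal degree for non-uniform infinite-information reducibility?
\end{question}

\section{Limits on the main theorem}
\label{sec:limits}

One might hope to improve Theorem~\ref{thm:main} by making $A$ simpler, by placing it above a prescribed set, or by allowing $B$ to be undefined in a few places. None of these is possible.

\subsection{Sets of lower complexity}

\begin{proposition}
Every set of maximal ii-degree is bi-immune. In particular, it is neither $\Sigma^0_1$ nor $\Pi^0_1$.
\end{proposition}

\begin{proof}
If $A$ is not bi-immune, then there is an infinite c.e.\ set $p \subseteq \Gr(A)$. Let $B$ be bi-immune. The operator which always outputs $p$ witnesses $A \leii B$. If some $\Gamma$ witnessed $B \leii A$, then $\Gamma(p)$ would be an infinite c.e.\ subset of $\Gr(B)$, which is impossible.
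\end{proof}

\subsection{Degrees with no maximal degree above them}

The next result also shows that block genericity by itself does not imply maximality.

\begin{proposition}
If $A$ is $1$-generic and $A \leii B$, then $B$ does not have maximal ii-degree.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:rigid}, $B$ is a reindexing $A \circ h + \eps$. Choose a computable increasing sequence $n_0, n_1, \ldots$ on which $h$ is strictly increasing, and let $B'(k) = B(n_{2k})$. Then $B'$ is a reindexing of $B$, so $B \leii B'$. Suppose toward a contradiction that $\Gamma$ witnesses $B' \leii B$.

Feed $\Gamma$ the bits of $B$ at the positions $n_{2k+1}$. This gives a procedure which reads $A$ only at the positions $h(n_{2k+1})$ and makes infinitely many predictions, all correct, about the values of $A$ at the positions $h(n_{2k})$. The sets $X$ on which this procedure makes no false prediction form a $\Pi^0_1$ class containing $A$. By $1$-genericity, this class contains every set extending some initial segment $\tau$ of $A$. Now flip one predicted bit of $A$ beyond $\tau$. The procedure does not read that bit, so it makes the same prediction as before, and the prediction is now false. This is a contradiction.
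\end{proof}

\subsection{Sets with a few missing bits}

In the proof of~\eqref{eq:agree} we used the fact that $B$ takes a value at every position. This is essential. Whatever $A$ is, forbidding an arbitrarily sparse set of positions can make the task of finding its bits strictly harder.

\begin{proposition}
For every set $A$ and every $f \colon \N \to \N$, there are numbers $x_k > f(k)$ such that no enumeration operator maps $\Gr(A)$ to an infinite subset of
\[
  \{(n, A(n)) \mid n \notin \{x_0, x_1, \ldots\}\}.
\]
\end{proposition}

\begin{proof}
List the enumeration operators as $\Gamma_0, \Gamma_1, \ldots$. If $\Gamma_k(\Gr(A))$ is infinite, let $x_k > f(k)$ be the first coordinate of one of its elements. Otherwise let $x_k = f(k) + 1$.
\end{proof}

\section{Finite upper cones}

To prove Theorem~\ref{thm:cones}, we build $k$ sets with long blocks at the same time and interleave them. The degree of a reindexing will then depend only on which of the $k$ sets it draws from infinitely often.

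\begin{proof}[Proof of Theorem~\ref{thm:cones}]
The construction in Lemma~\ref{lem:construction} works for sequences over any finite alphabet. Run it over the alphabet $\{0,1\}^k$, using one fixed letter in place of the bits of $Z$. The coordinates of the resulting sequence are $\Delta^0_2$ sets $A_0, \ldots, A_{k-1}$, each of which has long blocks. Define $A(km + i) = A_i(m)$, and call $\{km + i \mid m \in \N\}$ the $i^{\text{th}}$ \emph{column}.

Saying that all of the $A_i$ are constant on an interval $I$ is the same as saying that $A$ is constant on each of the $k$ sets $\{km + i \mid m \in I\}$. So the construction makes $A$ block generic, and this is witnessed by cubes each of whose blocks lies within one column.

By Theorem~\ref{thm:rigid}, the sets above $A$ are its reindexings. For a computable finite-to-one function $h$, let $S(h)$ be the set of $i < k$ such that $h(n)$ is in the $i^{\text{th}}$ column for infinitely many $n$. The possible values of $S(h)$ are exactly the nonempty subsets of $\{0, \ldots, k-1\}$. It therefore suffices to show that for reindexings $B = A \circ h + \eps$ and $B' = A \circ h' + \eps'$,
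\[
  B' \leii B \iff S(h) \subseteq S(h').
\]

\step{Inclusion gives a reduction.}
Suppose $S(h) \subseteq S(h')$. For $i \in S(h')$, list in order the bits $B'(n)$ for which $h'(n)$ is in the $i^{\text{th}}$ column. They form a reindexing of $A_i$. By Lemma~\ref{lem:long}, there is an operator which turns infinitely many bits of $A_i$ into infinitely many bits of $B'$. Given infinitely many bits of $B$, translate them into bits of $A_0, \ldots, A_{k-1}$ and run all of these operators in parallel. Every output is correct. For some $i \in S(h)$ we obtain infinitely many bits of $A_i$, so the output is infinite.

\step{A reduction gives inclusion.}
Suppose that $\Gamma$ witnesses $B' \leii B$ and that $i \in S(h) \setminus S(h')$. For $X \in \Cantor$, let
\[
  p_X = \{(n, X(h(n)) + \eps(n)) \mid h(n) \text{ is in the $i^{\text{th}}$ column}\}.
\]
The class of $X$ with $\Gamma(p_X) \subseteq \Gr(X \circ h' + \eps')$ is $\Pi^0_1$ and contains $A$. So it includes a cube $Q$ containing $A$, each of whose blocks lies within one column.

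Since $p_A$ is an infinite subset of $\Gr(B)$, the set $\Gamma(p_A)$ is infinite. Since $h'$ is finite-to-one and $i \notin S(h')$, it contains a pair $(n, B'(n))$ such that $h'(n)$ is beyond the stem of $Q$ and outside the $i^{\text{th}}$ column. Let $X \in Q$ be the result of flipping $A$ on the block containing $h'(n)$. Then $p_X = p_A$, so $(n, B'(n)) \in \Gamma(p_X)$. But $X(h'(n)) + \eps'(n) \neq B'(n)$, which contradicts the choice of $Q$.
\end{proof}

\section{The main theorem and the pigeonhole principle}

Theorem~\ref{thm:medvedev} is not quite a restatement of the main theorem. An element of $\Hom(B)$ does not come labeled with its color, and an infinite collection of bits of $A$ need not tell us which color occurs infinitely often in it. The next lemma handles the first difference, and Theorem~\ref{thm:rigid} will handle the second.

\begin{lemma}
\label{lem:medvedev}
If $A$ is bi-immune and $\Hom(A) \leq_s \Hom(B)$, then $A \leii B$.
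\end{lemma}

\begin{proof}
Let $\Phi$ map $\Hom(B)$ into $\Hom(A)$, and write $B^1 = B$ and $B^0 = \bar{B}$. Since $\Hom(A)$ has no computable element, neither does $\Hom(B)$, so both $B^0$ and $B^1$ are infinite. For each $i \in \{0,1\}$, pick $m_i$ with $\Phi^{B^i}(m_i) = 1$ and let $c_i = A(m_i)$. Let $u$ exceed the uses of these two computations, and let $s_i = B^i \cap [0, u)$. If $H \subseteq B^i \cap [u, \infty)$ is infinite, then $\Phi^{s_i \cup H}$ is an element of $\Hom(A)$ which contains $m_i$. So $A$ has constant value $c_i$ on it.

Put $(m, c_i)$ into $\Gamma(p)$ if $\Phi^{s_i \cup T}(m) = 1$ for some finite $T \subseteq \{n \geq u \mid (n, i) \in p\}$. If $p \subseteq \Gr(B)$, then we can enlarge $T$ to an infinite set $H$ as above without disturbing this computation, so $A(m) = c_i$. If $p$ is also infinite, then for some $i$ the set $H = \{n \geq u \mid (n, i) \in p\}$ is infinite. In that case $\Gamma(p)$ contains $(m, c_i)$ for every $m$ in the infinite set $\Phi^{s_i \cup H}$. Thus $\Gamma$ witnesses $A \leii B$.
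\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:medvedev}]
By Lemma~\ref{lem:construction}, let $A$ be a $\Delta^0_2$ block generic set with long blocks. If $R$ is an infinite c.e.\ set, then the sets which are constant on $R$ form a $\Pi^0_1$ class which includes no cube. So $A$ is bi-immune.

Suppose $\Hom(A) \leq_s \Hom(B)$. By Lemma~\ref{lem:medvedev} and Theorem~\ref{thm:rigid}, $B$ is a reindexing $A \circ h + \eps$. Choose a bit $j$ which $\eps$ takes infinitely often. Then $\{h(n) \mid \eps(n) = j\}$ is infinite and c.e., so $A$ lies in a cube whose blocks $I_0, I_1, \ldots$ all meet this set. For each $k$, compute some $n_k$ with $\eps(n_k) = j$ and $h(n_k) \in I_k$.

Given $H \in \Hom(A)$, let
\[
  H' = \{n_k \mid H \cap I_k \neq \varnothing\}.
\]
This set is infinite. It is uniformly computable from $H$, because a number $n$ can equal $n_k$ only for the one $k$, if any, with $h(n) \in I_k$. If $A$ has constant value $c$ on $H$, then $B$ has constant value $c + j$ on $H'$. So $H' \in \Hom(B)$, and therefore $\Hom(B) \leq_s \Hom(A)$.
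\end{proof}

\end{document}
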